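\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\tphi}{\widetilde{\phi}}
\newcommand{\tpsi}{\widetilde{\psi}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mb}{\medskip\noindent}

\begin{document}

\title[Paralinearization without square functions]{An elementary proof of the paralinearization theorem for a sub-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bernicot and Sire on paralinearization with heat semigroup paraproducts. It uses the $L^p$--$L^q$ bounds of the semigroup, one gradient bound, and the chain rule, applied to the nonlinearity and to its derivative. It needs no square function, no Poincar\'e inequality and no composition theorem in Sobolev spaces. A separate short argument removes the loss of $\epsilon$ derivatives from the statement.
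\end{abstract}

\maketitle

\tableofcontents

Bony \cite{bony} and Meyer \cite{meyer} showed that a nonlinear expression $F(f)$ differs from the paraproduct of $f$ by $F'(f)$ by a function smoother than $f$. For $f\in W^{s,p}(\R^d)$ with $s>d/p$, the gain is $s-d/p$ derivatives. Many regularity questions for nonlinear equations are reduced in this way to linear ones.

On a manifold, paraproducts can be built from the heat semigroup, as was done by Bernicot \cite{B} and by Frey \cite{Frey}. Bernicot and Sire adapted this construction to a sub-Laplacian on a doubling manifold of homogeneous dimension $d$, and obtained the following result. The Sobolev spaces and the paraproduct $\Pi$ are defined in Sections \ref{sec:sobo} and \ref{sec:para}.

\begin{thm}[{\cite[Theorem 5.1]{BS}}]\label{thm:main}
In the setting of Section \ref{sec:pre}, let $1<p<\infty$, $d/p<s<1$ and $\epsilon>0$. If $f\in W^{s+\epsilon,p}$ is real-valued and $F\in C^\infty(\R)$ vanishes at $0$, then
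$$ w:=F(f)-\Pi_{F'(f)}(f)\in W^{2s-d/p,p}.$$
\end{thm}

The proof in \cite{BS} differentiates $P_tF(P_tf)$ in $t$, where $P_t$ is an approximation of the identity. This is a continuous form of Meyer's telescoping sum. The resulting terms are estimated with two substantial tools. One is the $L^p$ theory of square functions, which comes from holomorphic functional calculus and extrapolation. The other is the stability of $W^{s,p}$ under composition, which comes from the characterization of $W^{s,p}$ by oscillations \cite{CRT,BBR} and uses a Poincar\'e inequality.

We keep the telescoping identity of \cite{BS} and dispense with both tools. Since there are $\epsilon$ derivatives to spare, each scale $t$ can be estimated separately by H\"older's inequality. Once this is done, there is no need to know that $F'(f)\in W^{s,p}$. It is enough to have
$$ \|F'(P_tf)-P_tF'(f)\|_{p}\lesssim t^{s/2},$$
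and this follows in two lines from the chain rule for $F'$. The error term of that chain rule is the squared gradient of $P_tf$, which has to be estimated anyway. Apart from elementary facts on semigroups, the proof quotes only Schur's test and the Riesz--Thorin theorem.

Let us mention the closest later works. Bernicot, Coulhon and Frey \cite{BCF} have a paralinearization formula for a different paraproduct on Dirichlet spaces. Their theory already avoids Poincar\'e inequalities and Riesz transforms, but it rests on square functions and extrapolation. Bailleul and Bernicot \cite{BB} work scale by scale, as we do, but in H\"older spaces and under pointwise Lipschitz bounds on the heat kernel; an appendix written with Frey carries their calculus to Sobolev spaces. Bernicot and Frey \cite{BF} use the carr\'e du champ identity, together with square functions, to obtain algebra properties. Controlling a composition through a smooth approximation of its argument is a standard idea of nonlinear interpolation \cite{Peetre}.

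Theorem \ref{thm:main} is proved in Section \ref{sec:lin}, for $F$ of class $C^3$ only. Section \ref{sec:comp} shows that one may take $\epsilon=0$, and checks two rules of calculus which \cite{BS} uses without proof.

\section{Preliminaries: the manifold, the sub-Laplacian and its semigroup}\label{sec:pre}

The two assumptions below are part of the standing hypotheses of \cite{BS}. The other hypotheses made there (Poincar\'e inequality, bounded $H_\infty$-calculus, global and higher order Riesz transforms) will not be used.

\subsection{Volume of balls}

As in \cite{BS}, $M$ is a complete connected Riemannian manifold whose measure $\mu$ is infinite. We write $V(x,r):=\mu(B(x,r))$ and $\|\cdot\|_p:=\|\cdot\|_{L^p(M,\mu)}$.

\begin{ass}\label{ass:volume}
There are $d>0$ and $n\geq0$ such that, for $x,y\in M$, $r>0$ and $\lambda\geq1$,
$$ V(x,\lambda r)\lesssim\lambda^dV(x,r),\qquad V(y,r)\lesssim\Big(1+\frac{\dist(x,y)}{r}\Big)^nV(x,r),\qquad V(x,1)\gtrsim1.$$
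\end{ass}

It follows that, for some $\nu>0$,
\begin{equation}\label{eq:volume}
V(x,r)\gtrsim r^d\quad(r\leq1),\qquad V(x,r)\gtrsim r^\nu\quad(r\geq1).
\end{equation}
The first bound is immediate. For the second, pick $y$ at distance $2r$ from $x$. The balls $B(x,r)$ and $B(y,r)$ are disjoint, have comparable measures and lie in $B(x,3r)$. Hence $V(x,3r)\geq(1+c)V(x,r)$ for a fixed $c>0$, and we iterate.

\subsection{The sub-Laplacian}\label{subsec:L}

Let $X=(X_1,\dots,X_\kappa)$ be real vector fields on $M$, and set
$$ L:=-\sum_{k}X_k^2,\qquad \Lambda:=1+L,\qquad |Xv|^2:=\sum_k|X_kv|^2.$$

\begin{ass}\label{ass:L}
\textup{(a)} On $L^2$, $-L$ generates a bounded holomorphic semigroup. For some $\delta>1$ and all $z$ in a sector around $(0,\infty)$, the kernel $a_z$ of $e^{-zL}$ satisfies
\begin{equation}\label{eq:kernel}
|a_z(x,y)|\lesssim\frac1{V(x,|z|^{1/2})}\Big(1+\frac{\dist(x,y)}{|z|^{1/2}}\Big)^{-d-2n-\delta}.
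\end{equation}
\textup{(b)} The operators $X_k\Lambda^{-1/2}$ and $\Lambda^{-1/2}X_k$ are bounded on $L^q$ for $1<q<\infty$.
\end{ass}

Let $\D_p$ be the domain of $L$ in $L^p$. Like \cite{BS}, we use the two usual rules for a sub-Laplacian (see Subsection \ref{subsec:rules}). Constants are preserved: $e^{-tL}1=1$. The chain rule holds: if $v\in\D_p$ is real and bounded with $|Xv|\in L^{2p}$, and if $G\in C^2(\R)$ vanishes at $0$, then $G(v)\in\D_p$ and
\begin{equation}\label{eq:chain}
LG(v)=G'(v)\,Lv-G''(v)\,|Xv|^2.
\end{equation}

\subsection{Bounds for the semigroup}

Let $\E$ be the algebra spanned by the functions $z^ke^{-cz}$, with $k\in\N$ and $c>0$. For $\theta\in\E$, the operator $\theta(tL)$ is a finite combination of time derivatives of the semigroup. It preserves real functions, and $\theta(tL)1=\theta(0)$.

\begin{lem}\label{lem:semigroup}
Let $\theta\in\E$ and $1\leq p\leq q\leq\infty$. Then
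$$ \|\theta(tL)\|_{p\to q}\lesssim
\begin{cases} t^{-\frac d2(\frac1p-\frac1q)}&\text{if } 0<t\leq1,\\ t^{-\frac\nu2(\frac1p-\frac1q)}&\text{if } t\geq1.\end{cases}$$
If $1<p<\infty$ and $v\in L^p$, then $\theta(tL)v$ tends in $L^p$ to $\theta(0)v$ as $t\to0$, and to $0$ as $t\to\infty$.
\end{lem}

\begin{proof}
By Cauchy's formula, the kernel of $\theta(tL)$ obeys \eqref{eq:kernel} with $z=t$. Summing over dyadic annuli, we see that its integrals in $x$ and in $y$ are uniformly bounded. This gives the cases $p=q$, by Schur's test. The case $(p,q)=(1,\infty)$ follows from \eqref{eq:volume}, and the others by interpolation.

It suffices to check the limits for $v\in L^1\cap L^\infty$. The first holds in $L^2$, hence in $L^p$ by H\"older's inequality. The second follows from the $L^1\to L^p$ bound.
\end{proof}

Cauchy's formula also shows that $t\mapsto\theta(tL)$ is smooth on $(0,\infty)$ for each of these operator norms, with derivative $L\theta'(tL)$.

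\section{Sobolev spaces and smoothing}\label{sec:sobo}

From now on $1<p<\infty$. The negative powers of $\Lambda$ are given by
\begin{equation}\label{eq:powers}
\Lambda^{-a}=\frac1{\Gamma(a)}\int_0^\infty\tau^{a-1}e^{-\tau}e^{-\tau L}\,d\tau\qquad(a>0),
\end{equation}
so they are bounded on every $L^q$, $1\leq q\leq\infty$. The Sobolev space $W^{s,p}$ is $\Lambda^{-s/2}L^p$, with the norm $\|\Lambda^{s/2}f\|_p$. These spaces decrease as $s$ grows, and $W^{2,p}=\D_p$.

\begin{lem}\label{lem:smoothing}
For $\theta\in\E$, $0\leq a\leq1$, $p\leq q\leq\infty$ and $0<t\leq1$,
$$ \|\Lambda^a\theta(tL)\|_{p\to q}\lesssim t^{-a-\frac d2(\frac1p-\frac1q)}.$$
\end{lem}

\begin{proof}
For $a=0$ and $a=1$ this is Lemma \ref{lem:semigroup}, because $z\theta(z)\in\E$. For $0<a<1$ and $v=\theta(tL)h$, write $\Lambda^av=\Lambda^{-(1-a)}\Lambda v$ and cut the integral \eqref{eq:powers} at $\tau=t$:
$$ \|\Lambda^av\|_q\lesssim\int_0^t\tau^{-a}\|\Lambda v\|_q\,d\tau+\int_t^\infty\tau^{-a}e^{-\tau}\Big(1+\frac1\tau\Big)\|v\|_q\,d\tau\lesssim t^{1-a}\|\Lambda v\|_q+t^{-a}\|v\|_q.$$
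We conclude from the first two cases.
\end{proof}

We now fix $s\in(d/p,1)$ and a real function $f\in W^{s,p}$, and we put $h:=\Lambda^{s/2}f\in L^p$. Implicit constants may depend on $\|h\|_p$, and later on $F$, but never on $t$. The next statement contains all that we need to know about $f$.

\begin{prop}\label{prop:f}
The function $f$ is bounded. For $\theta\in\E$ and $0<t\leq1$,
\begin{gather}
\|L\theta(tL)f\|_p\lesssim t^{\frac s2-1},\qquad \|L\theta(tL)f\|_\infty\lesssim t^{\frac s2-\frac d{2p}-1},\label{eq:Lf}\\
\big\||X\theta(tL)f|^2\big\|_p\lesssim t^{s-\frac d{2p}-1}.\label{eq:Xf}
\end{gather}
\end{prop}

\begin{proof}
Since $\|e^{-\tau L}h\|_\infty\lesssim1+\tau^{-d/(2p)}$ and $s>d/p$, formula \eqref{eq:powers} shows that $f=\Lambda^{-s/2}h$ is bounded. Next,
\begin{equation}\label{eq:factor}
\begin{aligned}
L\theta(tL)f&=(1-\Lambda^{-1})\,\Lambda^{1-\frac s2}\theta(tL)h,\\
X\theta(tL)f&=(X\Lambda^{-\frac12})\,\Lambda^{\frac{1-s}2}\theta(tL)h.
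\end{aligned}
\end{equation}
Apply Lemma \ref{lem:smoothing} with $q=p$ and $q=\infty$ to the first line, and with $q=2p$ to the second, using Assumption \ref{ass:L}(b).
\end{proof}

\section{The semigroup paraproduct}\label{sec:para}

Fix an integer $N>d/2$ and let
$$ \tpsi(z):=c_0z^{N-1}e^{-z}(1-e^{-z}),\qquad \psi(z):=z\tpsi(z),\qquad \tphi(z):=-\int_z^\infty\tpsi(y)\,dy,$$
where $c_0$ is determined by $\tphi(0)=1$. These three functions belong to $\E$.

\begin{df}[{\cite[Definition 4.1]{BS}}]
The paraproduct of $f$ by $g$ is
$$ \Pi_g(f):=-\int_0^\infty\Big(\tpsi(tL)\big[tL\tphi(tL)f\cdot\tphi(tL)g\big]+\tphi(tL)\big[\psi(tL)f\cdot\tphi(tL)g\big]\Big)\frac{dt}t.$$
\end{df}

Set $P_t:=\tphi(tL)$ and $R_t:=-\tpsi(tL)$, so that $\partial_tP_t=-LR_t$. As $f$ is fixed, the definition can be rewritten
\begin{equation}\label{eq:Pi}
\Pi_g(f)=\int_0^\infty T_t(P_tg)\,dt,\qquad T_t(b):=R_t[b\,LP_tf]+P_t[b\,LR_tf].
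\end{equation}
For $g=1$ the integrand is $2LR_tP_tf=-\partial_tP_t^2f$. By Lemma \ref{lem:semigroup}, the improper integral converges in $L^p$, and
\begin{equation}\label{eq:Pi1}
\Pi_1(f)=f.
\end{equation}

\begin{lem}\label{lem:T}
For $b\in L^p$ and $0\leq a\leq1$,
\begin{align}
\|\Lambda^aT_t(b)\|_p&\lesssim t^{\frac s2-\frac d{2p}-a-1}\|b\|_p&&(0<t\leq1),\label{eq:Tsmall}\\
\|\Lambda T_t(b)\|_p&\lesssim t^{-\frac\nu{2p}-1}\|b\|_p&&(t\geq1).\label{eq:Tlarge}
\end{align}
In particular, the integral in \eqref{eq:Pi} converges absolutely in $L^p$ when $g\in L^p$.
\end{lem}

\begin{proof}
In both terms of $T_t(b)$, we put $b$ in $L^p$ and the other factor in $L^\infty$. For $t\leq1$, use \eqref{eq:Lf} for that factor and Lemma \ref{lem:smoothing} for the outer operator. For $t\geq1$, use Lemma \ref{lem:semigroup} for both.
\end{proof}

\section{Proof of the linearization theorem}\label{sec:lin}

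\begin{thm}\label{thm:lin}
Let $d/p<s<1$, let $f\in W^{s,p}$ be real-valued, and let $F\in C^3(\R)$ vanish at $0$. Then $w:=F(f)-\Pi_{F'(f)}(f)$ belongs to $W^{\rho,p}$ whenever $0\leq\rho<2s-d/p$.
\end{thm}

Theorem \ref{thm:main} follows at once: decrease $\epsilon$ so that $s+\epsilon<1$, and apply Theorem \ref{thm:lin} with $s+\epsilon$ in place of $s$.

\begin{proof}
By \eqref{eq:Pi1}, subtracting a linear function from $F$ does not change $w$. So we assume that $F'(0)=0$. Put $u_t:=P_tf$. The functions $f$ and $u_t$ take their values in a fixed bounded interval, on which $F$ and its first three derivatives are bounded. In particular $F(f)$, $F(u_t)$ and $F'(f)$ lie in $L^p$. By Proposition \ref{prop:f}, the chain rule \eqref{eq:chain} applies to $v=u_t$, both with $G=F$ and with $G=F'$.

\mb{\bf Step 1:} The chain rule for $F$.\\
The map $t\mapsto u_t$ is $C^1$ with values in $L^p\cap L^\infty$, and
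\begin{align*}
-\partial_t\big(P_tF(u_t)\big)&=R_t\big[LF(u_t)\big]+P_t\big[F'(u_t)\,LR_tf\big]\\
&=T_t\big(F'(u_t)\big)-R_t\big[F''(u_t)|Xu_t|^2\big].
\end{align*}
Moreover $P_tF(u_t)\to F(f)$ in $L^p$ as $t\to0$. Integrating over $(0,1)$ and subtracting \eqref{eq:Pi}, we get
\begin{equation}\label{eq:w}
w=P_1F(u_1)-\int_1^\infty T_t\big(P_tF'(f)\big)\,dt+\int_0^1w_t\,dt,
\end{equation}
where
\begin{equation}\label{eq:wt}
w_t:=T_t(e_t)-R_t\big[F''(u_t)|Xu_t|^2\big],\qquad e_t:=F'(u_t)-P_tF'(f).
\end{equation}
The first two terms of \eqref{eq:w} belong to $W^{2,p}\subset W^{\rho,p}$, by Lemma \ref{lem:smoothing} and \eqref{eq:Tlarge}.

\mb{\bf Step 2:} The chain rule for $F'$.\\
Let $t\leq1$. The identity $v-P_tv=\int_0^tLR_\tau v\,d\tau$ gives $\|f-u_t\|_p\lesssim t^{s/2}$, by \eqref{eq:Lf}. It also gives $\|v-P_tv\|_p\lesssim t\|Lv\|_p$ for $v\in\D_p$. We write
$$ e_t=(1-P_t)F'(u_t)+P_t\big[F'(u_t)-F'(f)\big]$$
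and use \eqref{eq:chain}, \eqref{eq:Lf} and \eqref{eq:Xf}:
\begin{equation}\label{eq:e}
\begin{aligned}
\|e_t\|_p&\lesssim t\|Lu_t\|_p+t\big\||Xu_t|^2\big\|_p+\|u_t-f\|_p\\
&\lesssim t^{\frac s2}+t^{s-\frac d{2p}}\lesssim t^{\frac s2}.
\end{aligned}
\end{equation}
The last inequality holds because $s>d/p$.

\mb{\bf Step 3:} Integration over the scales.\\
For the first term of $w_t$, combine \eqref{eq:Tsmall} with \eqref{eq:e}. For the second, combine Lemma \ref{lem:smoothing} with \eqref{eq:Xf}. Both give the same bound,
$$ \|\Lambda^{\rho/2}w_t\|_p\lesssim t^{\frac12(2s-\frac dp-\rho)-1},$$
which is integrable on $(0,1)$. So the last integral of \eqref{eq:w} converges absolutely in $W^{\rho,p}$.
\end{proof}

\begin{rem}
Theorem \ref{thm:lin} remains true, with the same paraproduct, for $d/p<s<1+d/(2p)$. These inequalities imply $s<2$ and $2s-d/p<2$, so only the bound \eqref{eq:Xf} for $u_t$ needs a new argument when $s\geq1$. Write $u_t=u_1+\int_t^1LR_\tau f\,d\tau$. Assumption \ref{ass:L}\textup{(b)} and Lemma \ref{lem:smoothing} give
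$$ \|Xu_t\|_{2p}\lesssim1+\int_t^1\|\Lambda^{\frac{3-s}2}R_\tau h\|_{2p}\,d\tau\lesssim1+\int_t^1\tau^{\frac{s-3}2-\frac d{4p}}\,d\tau\lesssim t^{\frac{s-1}2-\frac d{4p}}.$$
\end{rem}

\section{Complements}\label{sec:comp}

\subsection{The endpoint}

The full Euclidean gain can also be reached without square functions. This subsection is not needed for Theorem \ref{thm:main}. It relies on a classical use of Marcinkiewicz interpolation, found in the work of Weissler \cite{Weissler} and Giga \cite{Giga}.

\begin{lem}\label{lem:WG}
Let $A_t$ be $e^{-tL/2}$ or its adjoint. For $1<p<q<\infty$ and $v\in L^p$,
$$ \int_0^1\Big(t^{\frac d2(\frac1p-\frac1q)}\|A_tv\|_q\Big)^p\,\frac{dt}t\lesssim\|v\|_p^p.$$
\end{lem}

\begin{proof}
By Lemma \ref{lem:semigroup} and duality, $Sv(t):=t^{-d/(2q)}\|A_tv\|_q\lesssim t^{-d/(2r)}\|v\|_r$ for $1\leq r\leq q$. So the sublinear operator $S$ is of weak type $(r,r)$ from $(M,\mu)$ to $((0,1),t^{d/2-1}dt)$. Interpolate between $r=1$ and $r=q$.
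\end{proof}

\begin{thm}
Under the hypotheses of Theorem \ref{thm:lin}, $w\in W^{2s-d/p,p}$.
\end{thm}

\begin{proof}
Let $\sigma:=2s-d/p$ and $A_t:=e^{-tL/2}$. Choose $q\in(p,\infty)$ so large that $\frac1r:=\frac1p+\frac1q<1$. Since $e^{z/2}\tphi$ and $e^{z/2}\tpsi$ belong to $\E$, we can factor $A_t$ out of $P_t$ and $R_t$. For $t\leq1$, \eqref{eq:factor} and Lemma \ref{lem:smoothing} then give $\|Xu_t\|_p\lesssim t^{(s-1)/2}$ and
$$ t\|LP_tf\|_q+t\|LR_tf\|_q+t^{\frac12}\|Xu_t\|_q\lesssim t^{\frac s2}\|A_th\|_q.$$
Together with \eqref{eq:e}, this bounds the $L^r$ norms of $e_tLP_tf$, $e_tLR_tf$ and $F''(u_t)|Xu_t|^2$ by a multiple of $t^{s-1}\|A_th\|_q$.

We now factor $A_t$ out of the outer operators in \eqref{eq:wt}, and apply Lemma \ref{lem:smoothing} on $L^r$. For $v\in L^{p'}$, we obtain
$$ |\langle\Lambda^{\sigma/2}w_t,v\rangle|\lesssim t^{\frac d{2p}-1}\|A_th\|_q\|A_t^*v\|_{r'}.$$
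Since $\frac1p=(\frac1p-\frac1q)+(\frac1{p'}-\frac1{r'})$, H\"older's inequality in $t$ and Lemma \ref{lem:WG}, for the pairs $(p,q)$ and $(p',r')$, bound the integral of the right-hand side over $(0,1)$ by a multiple of $\|v\|_{p'}$. Hence the functions $\int_\tau^1w_t\,dt$ stay bounded in the reflexive space $W^{\sigma,p}$ as $\tau\to0$. Their limit in $L^p$ therefore belongs to $W^{\sigma,p}$, and \eqref{eq:w} concludes the proof.
\end{proof}

\subsection{The two rules of calculus}\label{subsec:rules}

In \cite{BS}, the chain rule is used in the proof of Theorem 5.1, and the conservation of constants appears in Section 6 as $\Pi_c(f)=cf$. For completeness, we check that they add nothing to the hypotheses.

Formula \eqref{eq:chain} is the Leibniz rule for the fields $X_k$. It shows that $G(v)\in\D_p$ if $L$ is given its maximal domain as a differential operator. If $L$ is instead defined by closure from $C_0^\infty(M)$, the rule extends by density when $p>d/2$, which is the only case we use. Indeed, the graph norm then controls $\|v\|_\infty$ and $\|Xv\|_{2p}$, by \eqref{eq:powers}, Lemma \ref{lem:semigroup} and Assumption \ref{ass:L}(b).

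For the conservation of constants, we first claim that
\begin{equation}\label{eq:bounded}
|X\eta|\lesssim\ell:=\|\nabla\eta\|_\infty\qquad\text{for real }\eta\in C_0^\infty(M).
\end{equation}
This is obvious if the fields have bounded length. In general, assume $\ell>0$ and let $E:=e^{i\lambda\eta}$ and $J_t:=(1+tL)^{-1}=\int_0^\infty e^{-\tau}e^{-\tau tL}d\tau$. The kernel of $E^{-1}e^{-tL}E-e^{-tL}$ is at most $\lambda\ell\dist(x,y)|a_t(x,y)|$ in modulus. As $\delta>1$, Schur's test gives
$$ \|E^{-1}J_tE-J_t\|_{2\to2}\leq K\lambda\ell\sqrt t$$
for a fixed constant $K$. Take $t:=(2K\lambda\ell)^{-2}$, $m:=(2K\ell)^{-2}|X\eta|^2$ and $v\in C_0^\infty(M)$. As $\lambda\to\infty$, we have $(1+tL)(Ev)=E(1+m)v+o(1)$ in $L^2$, so that $v=E^{-1}J_tE(1+m)v+o(1)$. Since $J_t\to1$ strongly, it follows that $\|mv\|_2\leq\frac12\|(1+m)v\|_2$. As $v$ is arbitrary, $m\leq1$, which proves \eqref{eq:bounded}.

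Now choose cutoffs $\eta_r\in C_0^\infty(B(x_0,3r))$, equal to $1$ on $B(x_0,r)$, with $0\leq\eta_r\leq1$ and $|\nabla\eta_r|\lesssim1/r$. For $\max(1,d)<q<\infty$, $t\leq1$ and $r\geq1$,
$$ \|\eta_r-e^{-tL}\eta_r\|_q\leq\sum_k\int_0^t\big\|\Lambda^{\frac12}e^{-\tau L}(\Lambda^{-\frac12}X_k)X_k\eta_r\big\|_q\,d\tau\lesssim\|X\eta_r\|_q\lesssim r^{\frac dq-1}.$$
By dominated convergence, $e^{-tL}\eta_r\to e^{-tL}1$ pointwise as $r\to\infty$. Hence $e^{-tL}1=1$ for $t\leq1$, and then for every $t>0$.

\end{document}
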